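\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Deterministic linear optics quantum computation\\
with less than one photon per gate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that passive linear optics, photon counting and feed-forward can
prepare any $n$-qubit graph state from $n^{3/2+o(1)}$ single photons, with
inverse polynomial error. Schemes assembled from a fixed list of gates or
fusions need $\Omega(n^2/\log n)$. The same budget covers any Clifford
operation, or a layer of arbitrary controlled phases between all pairs of
qubits. The cost per two-qubit gate of such a layer thus falls as
$n^{-1/2+o(1)}$. A circuit with $t$ non-Clifford single-qubit gates needs
$(n+t)n^{1/2+o(1)}$ photons, however many Clifford gates it contains. The
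results are asymptotic and assume ideal components.
\end{abstract}

\maketitle

Photons do not interact in linear optical elements, so entangling gates must
be paid for with ancillary photons and measurements. Knill, Laflamme and
Milburn \cite{KLM} made this price affordable in principle by means of gate
teleportation \cite{GC}. Yoran and Reznik \cite{YR} moved the
non-deterministic gates into the off-line preparation of a linked state, and
estimated a cost of about $23$ $CZ_{9/16}$ gates per logical gate. Cluster
states \cite{Nielsen} and fusion \cite{BR} lowered this to $52$ Bell pairs,
and work on fusion schemes continues to reduce the overhead
\cite{FBQC,Lobl,Melk}. With grid-state qubits \cite{GKP}, an arbitrary graph
state is built from one entangled pair per edge \cite{Walshe}. In all of
these schemes the cost is at least proportional to the number of two-qubit
operations performed. Recompiling the circuit saves only a logarithm: a
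general Clifford operation on $n$ qubits takes $\Theta(n^2/\log n)$ gates
\cite{PMH}. We know of no earlier scheme that prepares an arbitrary graph
state with asymptotically fewer photons than this.

In this letter, we remove the proportionality between photons and gates. We
allow single-photon sources, passive interferometers, number-resolving
detectors, storage and classical feed-forward, all ideal. The cost is the
total number of photons used. No laser or squeezer is assumed. For any fixed
$\eta,c>0$ we prove the following, with error at most $n^{-c}$ in trace
distance and with polynomial classical processing.
\begin{enumerate}
\item[(i)] Any graph state on $n$ qubits with maximal degree $\Delta\ge1$ can
be prepared with $O(n^{1+\eta}\sqrt\Delta)$ photons.
\item[(ii)] Any $n$-qubit circuit made of Clifford gates and
$t\le{\rm poly}(n)$ other single-qubit gates can be run with
$O((n+t)n^{1/2+\eta})$ photons.
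\item[(iii)] Any layer $\exp(i\sum_{i<j}\theta_{ij}x_ix_j)$ of controlled
phases, with arbitrary angles and at most $\Delta$ partners per qubit, can be
applied with $O(n^{1+\eta}\sqrt\Delta)$ photons.
\end{enumerate}
For $\Delta=n-1$, the layer in (iii) has $n(n-1)/2$ gates and costs
$O(n^{-1/2+\eta})$ photons per gate.

The idea is to create all the edges at once in a single interferometer, so
that photons are needed only to overcome the noise at each vertex. Independent
noise from $\Delta$ neighbors grows as $\sqrt\Delta$. A similar effect lets
classical optics multiply a matrix by a vector with less than one photon per
multiplication \cite{ONN}. We also build on two known facts. One
interferometer can make any continuous-variable cluster state \cite{vLWG},
and such a state contains a qubit cluster state in the grid encoding
\cite{hidden,HanLau}. What we add is a rescaling that reduces the energy per
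mode to about $\sqrt\Delta$, together with ways to prepare and to measure such
modes using hardly more single photons than they contain.

We first fix conventions. Put $\gamma=\eta/9$ and $\kappa=n^\gamma$. An error
is \emph{negligible} if the constants of the construction can be chosen to
make it smaller than any prescribed power of $1/n$. Polynomially many
negligible errors add up to a negligible error. An observable or random
variable $X$ has \emph{size} $u$ if
\begin{equation}
\langle X^{2\ell}\rangle^{1/2\ell}\le C_\ell\,u\qquad(\ell=1,2,\dots),
\end{equation}
with $C_\ell$ independent of $n$ and of the graph. By Markov's inequality,
$|X|>n^\epsilon u$ then has negligible probability for every fixed
$\epsilon>0$. Quadratures obey $[q,p]=i$.

We use ordinary linear optics computation as a subroutine, and call it the
\emph{logical layer}. It runs any adaptive circuit of $g\le{\rm poly}(n)$
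one- and two-qubit operations with $g\,{\rm polylog}(n)$ photons and
negligible error. It can also release any qubit as a bare dual-rail photon.
This follows from the redundant encoding of Ref.~\cite{BR}, with basis states
$\ket{H\cdots H}$ and $\ket{V\cdots V}$ of $O(\log n)$ photons. A type-II
fusion joins two such qubits with probability $1/2$, and on failure only
removes one photon from each. Joining data to an encoded two-vertex graph
state gives a $CZ$ gate or, after a rotated measurement, a single-qubit gate.
That graph state is built off-line by repeated doubling, at polylogarithmic
cost. Measurements of $X$ strip off the redundancy.

We prove (i) for qudits of any dimension $D=O(\log n)$, since (iii) will need
this. Let $A$ be a symmetric matrix with zero diagonal, entries in
$\{0,\dots,D-1\}$, and at most $\Delta$ nonzero entries per row. The target is
\begin{equation}
\ket A\propto\sum_{x\in\mathbb Z_D^n}
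\exp\Bigl(\frac{2\pi i}{D}\sum_{i<j}A_{ij}x_ix_j\Bigr)\ket x .
\end{equation}
It is the unique state fixed by all $S_j=X_j\prod_iZ_i^{A_{ij}}$, where
$X\ket x=\ket{x+1}$ and $Z\ket x=e^{2\pi ix/D}\ket x$. Choose $a$ within a
factor two of $\Delta^{1/4}$, and set
\begin{equation}
\sigma=1/\delta=\kappa^2\Delta^{1/4},\quad \beta=\kappa\sigma,\quad
\Lambda=\lceil\kappa^3\sigma^2\rceil .
\label{par}
\end{equation}
Define the matrices
\begin{equation}
G=\frac{2\pi A}{Da^2},\quad B=(1+G^2)^{1/2},\quad W=(i-G)B^{-1}.
\end{equation}
Then $W$ is unitary. The rows of $B$ are bounded because of the choice of $a$:
\begin{equation}
\sum_kB_{jk}^2=1+\sum_iG_{ij}^2\le1+\frac{4\pi^2\Delta}{a^4}=O(1).
\label{row}
\end{equation}

For each vertex $j$, the logical layer holds an integer in a binary register.
We regard it as the photon number of a fictitious oscillator $r_j$, with
quadratures $q_j,p_j$. It is paired with a real optical mode $b_j$ in the
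two-mode squeezed state
\begin{equation}
\sum_k\lambda^k\ket k_{r_j}\ket k_{b_j},\qquad
\frac{1+\lambda^2}{1-\lambda^2}=\sigma^2 .
\label{pair}
\end{equation}
Each half by itself is thermal, with quadrature variance $\sigma^2/2$.

We send the optical modes through the interferometer $W$. The joint state is
$\exp(\lambda\sum_jr_j^\dagger b_j^\dagger)\ket0$, and the exponent is
invariant under $b\to Wb$, $r\to\overline Wr$. Hence the outputs $(Wb)_k$ form
independent pairs (\ref{pair}) with the modes $(\overline Wr)_k$. The position
quadratures of the latter are
\begin{equation}
y=B^{-1}\nu,\qquad \nu\equiv p-Gq .
\end{equation}
A position measurement on output $k$ gives an estimate $\hat y_k$ of $y_k$,
and we put $\hat\nu=B\hat y$. We shall show that all this can be done with few
photons, in such a way that
\begin{equation}
\nu_j-\hat\nu_j\ \mbox{ has size }\ \kappa\delta .
\label{goal}
\end{equation}

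Given (\ref{goal}), the graph state is obtained by acting on each register
separately. Write
\begin{equation}
q=ak+f,\qquad ap=2\pi v/D+\omega,
\end{equation}
with integers $k,v$, with $0\le f<a$ and with $0\le\omega<2\pi/D$. The states
\begin{equation}
\ket{f,\omega,x}=\sum_{k\equiv x\ ({\rm mod}\ D)}e^{ik\omega}\ket{q=ak+f}
\label{zak}
\end{equation}
form a basis of joint eigenstates of $f$ and $\omega$ \cite{GKP,hidden}. The
shift $e^{-iap}$ maps (\ref{zak}) to $e^{-i\omega}\ket{f,\omega,x+1}$. The
label $x$ is therefore a qudit, with $X=e^{-2\pi iv/D}$ and
$Z=e^{2\pi ik/D}$, and both operators commute with $f$ and $\omega$. In these
terms $S_j=e^{-2\pi iu_j/D}$, where $u_j=v_j-\sum_iA_{ij}k_i$, and
\begin{equation}
a\nu_j=\frac{2\pi}{D}u_j+\omega_j-\frac{2\pi}{Da}\sum_iA_{ij}f_i .
\label{decode}
\end{equation}

We measure $f$ and $\omega$ at every vertex. We then solve (\ref{decode}) for
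$u_j$ with $\hat\nu_j$ in place of $\nu_j$, round to the nearest integer
$\hat u_j$, and apply $Z_j^{-\hat u_j}$. This gives $S_j=1$ whenever
$a|\nu_j-\hat\nu_j|<\pi/D$. Indeed, (\ref{decode}) involves only the commuting
operators $p_j$ and $q_i$, $i\ne j$, and the other measurements commute with
$S_j$, $\omega_j$ and the $f_i$. By (\ref{par}) and (\ref{goal}),
$a(\nu_j-\hat\nu_j)$ has size $1/\kappa$, so $S_j\ne1$ has negligible
probability. The $S_j$ commute, and a union bound shows that the qudits are
in the state $\ket A$ up to a negligible error.

This extraction takes ${\rm polylog}(n)$ logical gates per register. The
register has negligible weight at or above $\Lambda$, and we use the quantum
Hermite transform \cite{QHT}: for any $N$ and $\epsilon$ there is a grid of
$L={\rm poly}(N,1/\epsilon)\ge N$ points with spacing $\sqrt{2\pi/L}$, and a
circuit of $O(\log^3(N/\epsilon)\log(1/\epsilon))$ gates, that maps any
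superposition of the number states below $N$ to its position wave function
$\psi$ sampled on that grid, with error $\epsilon$.

We take $N\gg\Lambda$ and $1/\epsilon$ polynomial in $n$, and let $a$ be a
multiple of the spacing. Integer division yields $f$ and $k=Dl+x$. We measure
$f$, measure $l$ in the Fourier basis to find $D\omega$, and apply the phase
$e^{-ix\omega}$. The remaining amplitudes are
$\sum_{k\equiv x}e^{-ik\omega}\psi(ak+f)$, as (\ref{zak}) requires, for
$(f,\omega)$ on a mesh. Below $\Lambda$ photons, $\psi$ has Gaussian tails and
these amplitudes have polynomially bounded derivatives in $f$ and $\omega$. A
sufficiently large polynomial $N$ thus makes the discretization error
negligible.

It remains to prepare the optical modes and to establish (\ref{goal}).

{\em Preparation of the optical states.} Suppose that the logical layer holds
a state of a fixed number $d$ of modes, written as binary occupation numbers
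and possibly entangled with other registers. Suppose that its total photon
number $K\le{\rm poly}(n)$ is known. We show how to transfer it to $d$ real
modes, with negligible error, using
\begin{equation}
\kappa\,(K+1)\,n^{o(1)}\ \mbox{ photons}.
\label{write}
\end{equation}
The plan is to write the state into many faint pulses, and then to combine
them.

The first step is to make coherent light from single photons. Fock states
$\ket k$ and $\ket{m-k}$, mixed with transmissivity $k/m$, merge into $\ket m$
when the other output is empty (cf.\ Ref.~\cite{Motes}). The probability is
the largest term of a binomial distribution, so it is at least $1/(m+1)$. By
repeated halving, $\ket m$ costs $m^{O(\log m)}$ photons on average. Aborting
and restarting $O(\log n)$ times turns such an average into a strict bound,
with negligible failure probability. Let $I=\log^6n$ and draw $m$ from a
Poisson distribution with mean $7I$. The result is exactly a coherent state of
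unknown phase \cite{Molmer}, and it costs $n^{o(1)}$ photons.

Place polynomially many of these states on a balanced binary tree, and split
each into seven equal parts. On each edge, two interference measurements give
the cosine and the sine of the relative phase. By the Poisson tail bound, the
phase error is $O(\log n/\sqrt I)$ except with negligible probability. It
accumulates to $O(1/\log n)$ along a path. We align the unused parts and
combine them in a balanced multiport. Given the unknown phases, the bright
output is a coherent state that holds a fraction $1-o(1)$ of their light.
Splitting it gives pulses with a common unknown amplitude $\zeta$, where
$1\le|\zeta|^2\le2$, at a cost of $n^{o(1)}$ photons each.

Next, add one spare mode to the $d$ modes. Let $F_m$ be the $m$-photon space
of the $d+1$ modes, of dimension $d_m$. Let $\ket{\Phi_m}$ be the normalized
maximally entangled state between a logical copy of $F_m$ and an optical one.
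For a constant $h$ we prepare
\begin{equation}
\sum_{m=0}^h\frac{(\zeta/\sqrt\kappa)^m}{\sqrt{m!}}\,\ket m\ket{\Phi_m},
\label{res}
\end{equation}
where $\ket m$ is a logical register.

To do so, the logical layer makes a superposition of occupation vectors
${\bf k}$ with $|{\bf k}|\le h$. For each mode $s$ it releases $h$ dual-rail
photons, the first $k_s$ of them in rail $1$ and the rest in rail $0$. The
rails $1$ enter a balanced $h$-port, and we require vacuum in all outputs but
one. This gives $\ket{k_s}$ with the known amplitude
$(k_s!/h^{k_s})^{1/2}$. Each rail $0$ meets a pulse $\zeta$ at a balanced beam
splitter, and we require the counts $(1,0)$. This applies
$\bra1+\zeta\bra0$, up to a constant, and produces the factor
$\zeta^{|{\bf k}|}$. The other factors in (\ref{res}) are known, and are built
into the initial superposition. The term ${\bf k}=0$ has constant weight and
is accepted with constant probability, so $O(\log n)$ attempts suffice.

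Take $M=\lceil\kappa(2K+\log^2n)\rceil$ copies of (\ref{res}), and measure
only the sum $K'=\sum_im_i$ of their registers. Choose $h$ so that
$M(4/\kappa)^{h+1}$ is negligible. Up to a negligible error, $K'$ is then
Poissonian with mean between $M/\kappa$ and $2M/\kappa$, and so
$K\le K'\le4M/\kappa$. The pattern ${\bf m}=(m_1,\dots,m_M)$ is left with
amplitude proportional to $\prod_i(m_i!)^{-1/2}$, whatever $\zeta$ is. In the
data we set the occupation of the spare mode to $K'-K$, obtaining a state
$\psi\in F_{K'}$.

Consider what a balanced $M$-port would do to an optical state $\psi$. It
would give
\begin{equation}
\sum_{|{\bf m}|=K'}\Bigl(\frac{K'!}{M^{K'}\prod_im_i!}\Bigr)^{1/2}
V_{\bf m}\psi ,
\label{split}
\end{equation}
where $V_{\bf m}:F_{K'}\to\bigotimes_iF_{m_i}$ is the isometric inclusion of
symmetric tensors. This is clear when all $K'$ photons share one mode
function, and such states span $F_{K'}$. The weight in (\ref{split}) of the
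patterns with some $m_i>h$ is at most $M(K'/M)^{h+1}$, which is negligible.
We shall produce (\ref{split}) directly and run the $M$-port backwards.

The logical layer applies $V_{\bf m}$ to the data, controlled by ${\bf m}$,
one pulse at a time. From the remaining occupations ${\bf k}$ it moves
${\bf l}$, with $|{\bf l}|=m_i$, into pulse $i$ with amplitude
\begin{equation}
\Bigl[\prod_s\binom{k_s}{l_s}\Big/\binom{|{\bf k}|}{m_i}\Bigr]^{1/2}.
\end{equation}
There are $O(1)$ choices of ${\bf l}$, so this takes ${\rm polylog}(n)$ gates
per pulse, with negligible error.

Each pulse is then teleported through its $\ket{\Phi_{m_i}}$. We use covariant
teleportation \cite{twist}, arranged so that the correction is passive and
$m_i$ is not revealed. Let $\pi_m(g)$ be the irreducible action on $F_m$ of an
interferometer $g\in U(d+1)$. By Schur's lemma and Carath\'eodory's theorem,
there is a finite set of $g$, with probabilities $w_g$, such that
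\begin{equation}
\sum_gw_g\,\pi_m(g)^\dagger Y\pi_m(g)=\frac{{\rm tr}\,Y}{d_m}\,\mathbb I
\end{equation}
for all $m\le h$ and all operators $Y$ on $F_m$. Therefore the bras
$\sqrt{w_g}\,d_m\bra{\Phi_m}(\pi_m(g)\otimes\mathbb I)$ form a complete
measurement on the data and the logical half of $\ket{\Phi_m}$. We perform it
coherently, controlled by $m$, with $O(1)$ logical gates. Outcome $g$ carries
the data into the optical modes by the map $\sqrt{w_g}\,\pi_m(g)$. The factor
$\sqrt{w_g}$ does not depend on $m$, and the interferometer $g^{-1}$ completes
the teleportation.

Finally we measure each register $m_i$ in the Fourier basis of
$\mathbb Z_{h+1}$. This leaves a phase linear in $m_i$, which phase shifters
remove. The optical state is now (\ref{split}), restricted to $m_i\le h$. The
inverse $M$-port returns $\psi$, and we discard the spare mode. Each pulse has
cost $n^{o(1)}$ photons, which proves (\ref{write}).

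We apply this once for each vertex, to a \emph{block} that contains $b_j$ and
all the ancillas the vertex will need. Let $Q,P$ denote vacuum quadratures.
The ancillas are pure Gaussian states of two kinds:
\begin{align}
\mbox{squeezed state at }x:\quad (q,p)&=(x+\delta Q,\ \sigma P),\label{sq}\\
\mbox{local oscillator}:\quad (q,p)&=(\beta+\sigma Q,\ \delta P).\label{lo}
\end{align}
Fix $R=4+\lceil1/(2\gamma)\rceil$, so that $\kappa^R\ge\sigma^2$. Besides
$b_j$, a block has $R-1$ squeezed states at $0$, $R$ squeezed states at
$\sigma$, and $4R+6$ local oscillators. Thus $d=6R+6$ is a constant.

The photon number of each mode has size $\beta^2$, so a cutoff at $\Lambda$ is
a negligible error. The logical layer prepares the truncated state $\Psi$ of
the block and of $r_j$ with $O(\Lambda)$ gates \cite{SBM}. It measures the
total photon number $K\le d\Lambda$ of the block, and performs the transfer.
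The value of $K$ is not used again. If $\hat N$ is the photon number of the
block and $\Pi_K$ are its spectral projectors, the resulting state is
\begin{equation}
\sum_K\Pi_K\ket\Psi\bra\Psi\Pi_K=
\int_0^{2\pi}\frac{d\theta}{2\pi}\,
e^{i\theta\hat N}\ket\Psi\bra\Psi e^{-i\theta\hat N}.
\end{equation}
We may therefore assume that block $j$ is in the desired state, except that
all its optical modes carry one unknown phase $\theta_j$.

{\em Measurements with few photons.} The phases $\theta_j$ have to be aligned
to about $\delta^2$, and the positions have to be measured to about $\delta$.
With coherent local oscillators, either task would take about
$\sigma^4\ge\Delta$ photons per vertex, and the gain would be lost. We use
squeezing \cite{Caves} and feedback \cite{Wiseman} instead.

The difference of the counts behind a balanced beam splitter measures
$J=q_1q_2+p_1p_2$. A vacuum quadrature changes the photon number by one.
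Hence a Hermitian polynomial of degree two in vacuum quadratures has size
equal to the sum of the moduli of its coefficients. We use this twice.

First, let two local oscillators meet with a relative phase $\vartheta$. In
terms of their unrotated quadratures (\ref{lo}),
$J=(q_1q_2+p_1p_2)\cos\vartheta+(p_1q_2-q_1p_2)\sin\vartheta$. Substitution
shows that
\begin{equation}
J/\beta^2-\cos\vartheta\ \mbox{ has size }\
|\cos\vartheta|/\kappa+\delta^2 .
\label{ph}
\end{equation}
Two such measurements, with a phase shift of $\pi/2$ between them, give the
relative phase of two blocks with an error $\varphi$ of size $1/\kappa$.
Using the current estimate, we set a phase shifter so that
$\vartheta=\pi/2-\varphi$, and add $J/\beta^2$ to the estimate. Recall that
$|\varphi-\sin\varphi|\le|\varphi|^3/6$. By (\ref{ph}), an error of size
$u=O(1/\kappa)$ becomes one of size $u/\kappa+\delta^2$. After $R$ rounds the
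size is $\delta^2$.

We arrange the blocks on a balanced binary tree and do this on every edge,
using at most $3(R+2)$ local oscillators per block. We then shift the phase of
each block to match the root. The remaining differences have size
$\delta^2\log n$. Apart from a negligible probability and an irrelevant
common phase, we may thus condition on fixed values
\begin{equation}
|\theta_j|\le\kappa\delta^2 .
\end{equation}

Output $k$ of the interferometer is measured with the ancillas of block $k$.
The residual phases therefore only replace $W$ by $W'=\Theta^{-1}W\Theta$,
where $\Theta={\rm diag}(e^{i\theta_j})$, and
$\|W-W'\|\le2\kappa\delta^2$. The outputs still form independent pairs
(\ref{pair}), now with the modes $\overline{W'}r$. Call the position
quadratures of these modes $y'_k$.

We turn to the position measurement. To analyze it, imagine that $y'_k$ has
been measured; it has size $\sigma$. By (\ref{pair}), output $k$ is then the
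squeezed state (\ref{sq}) at $\tau y'_k$, where $\tau=(1-\delta^4)^{1/2}$. A
real orthogonal interferometer maps a product of states (\ref{sq}) to another
such product, and rotates the vector of their means. Using the $R-1$ squeezed
states at $0$, we obtain $R$ independent squeezed states at
$\mu=\tau y'_k/\sqrt R$.

We consume these one at a time, starting from the estimate $\hat\mu=0$. In
each round we mix a copy with a squeezed state at $\sigma$, at a beam splitter
of angle $\chi$ with $\tan\chi=\delta\hat\mu$. One output is a squeezed state
at
\begin{equation}
x=\mu\cos\chi-\sigma\sin\chi=(\mu-\hat\mu)\cos\chi .
\end{equation}
We measure $J$ between it and a local oscillator. By (\ref{sq}) and
(\ref{lo}),
\begin{equation}
J-\beta x=x\sigma Q_2+\beta\delta Q_1+Q_1Q_2+P_1P_2 .
\end{equation}
We add $J/(\beta\cos\chi)$ to $\hat\mu$.

Let $e=\mu-\hat\mu$ be the error before this round. Given the past, the new
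error has mean zero and size $|e|/\kappa+\delta/\cos\chi$. Now
$1/\cos\chi\le1+\delta|\mu|+\delta|e|$, where $\delta\mu$ has size $1$ and
$\delta^2\le1/\kappa$. So an error of size $u$ becomes one of size
$u/\kappa+\delta$. After $R$ rounds the size is
$\sigma\kappa^{-R}+\delta\le2\delta$. We put $\hat y_k=\sqrt R\,\hat\mu/\tau$.
The errors $y'_k-\hat y_k$ have mean zero and size $\delta$. They are
independent, because the pairs and their ancillas are.

We can now prove (\ref{goal}). Write $\nu_j-\hat\nu_j=E_1+E_2$, with
\begin{equation}
E_1=\sum_kB_{jk}(y_k-y'_k),\quad E_2=\sum_kB_{jk}(y'_k-\hat y_k).
\end{equation}
The operator $E_1$ is a linear combination of the register quadratures. By
(\ref{row}), its coefficient vector has norm $O(\|W-W'\|)$. Averaged over the
optical outcomes, the registers are in a product thermal state. Hence $E_1$
is Gaussian, with size $\kappa\delta^2\sigma=\kappa\delta$. The operator $E_2$
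is a sum of independent centered variables. The Marcinkiewicz--Zygmund
inequality and (\ref{row}) give it size $\delta$.

These two operators need not commute. However, the records $\hat y_k$ commute
with the registers, so $[E_1,E_2]$ is a number $z$. The uncertainty relation
gives $|z|=O(\kappa^2\delta^2)$. After reordering, $(E_1+E_2)^{2\ell}$ is a
fixed linear combination of terms $z^sE_1^iE_2^k$ with $2s+i+k=2\ell$. By the
Cauchy--Schwarz inequality, each has expectation $O((\kappa\delta)^{2\ell})$.
This proves (\ref{goal}).

All the light used in these measurements came from the blocks. By
(\ref{write}) and (\ref{par}), the total cost is
\begin{equation}
n\cdot\kappa\Lambda\,n^{o(1)}=n^{1+8\gamma+o(1)}\sqrt\Delta
=O(n^{1+\eta}\sqrt\Delta),
\end{equation}
which completes the proof of (i).

{\em Cost of large circuits.} To prove (ii), divide the circuit into
$O(1+t/n)$ consecutive segments, each with at most $n$ non-Clifford gates.
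Within a segment, remove these gates and let each of them end one wire and
start a new one. What remains is a Clifford unitary on at most $2n$ wires.
Applied to halves of Bell pairs, it gives a stabilizer state of at most $4n$
qubits. This equals a graph state up to efficiently computable single-qubit
Clifford gates \cite{VdN}, so by (i) it costs $O(n^{3/2+\eta})$ photons.

The logical layer teleports the data into this state \cite{GC}. It then treats
the removed gates in order. For each one it corrects the Pauli error on the
wire that ends there, applies the gate, and teleports the result into the wire
that starts there. Pauli errors propagate only forward in the circuit, so each
correction is known when it is needed. This takes $O(n)$ logical gates per
segment. Summing over the segments proves (ii). The same division with
gate-by-gate Clifford synthesis \cite{PMH} gives $O((n+t)n/\log n)$ gates.

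To prove (iii), note that a copy of $\ket A$ applies its own quadratic phase
to $n$ data qudits. We subtract the data $x$ from it and measure it. An
outcome $s$ leaves the quadratic phase evaluated at $x+s$, and this differs
from its value at $x$ by known single-qudit phases. For a bipartite graph,
Fourier transforms on one side turn this gate into
\begin{equation}
\ket{x}\ket{z}\ \to\ \ket{x}\ket{z+Tx\ {\rm mod}\ D},
\label{mult}
\end{equation}
for any integer matrix $T$ with at most $\Delta$ nonzero entries in each row
and column.

Round each angle to $2\pi T_{ij}/2^b$, with $i<j$, $0\le T_{ij}<2^b$ and
$b=O(\log n)$. The error is at most $2\pi n^22^{-b}$, which is negligible. The
product of the primes up to $O(\log n)$ exceeds $n2^b$. We apply (\ref{mult})
for each of these primes $D$. By the Chinese remainder theorem, the logical
layer then finds each integer $(Tx)_i$ coherently, with ${\rm polylog}(n)$
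gates. It applies the phases $\exp[2\pi ix_i(Tx)_i/2^b]$, and erases the
residues by (\ref{mult}) with $-T$. This uses $O(\log n)$ graph states on $2n$
vertices. Since $\eta$ in (i) is arbitrary, (iii) follows.

No optimization of a scheme built from small fixed operations can match (i)
for dense graphs. The counting argument is that of Ref.~\cite{PMH}. Suppose
that an adaptive scheme takes at most $g\ge n$ steps. Let each step be drawn
from a fixed finite list, act on $O(1)$ modes, and have $O(1)$ outcomes. Then
there are only $2^{O(g\log g)}$ possible histories. If the output has fidelity
above $3/4$ with a graph state, so does the output of some history. Distinct
qubit graph states have overlap at most $1/2$, so no state has fidelity above
$3/4$ with two of them. As there are $2^{n(n-1)/2}$ graphs, almost all require
$g=\Omega(n^2/\log n)$. Gate and fusion schemes spend at least a constant
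number of photons per step, and so obey the same bound on photons. Our scheme
avoids it because the graph is stored in the $O(n^2)$ beam splitters of $W$,
which consume no photons.

The saving is thus in photons and detection events, and not in beam
splitters. It appears for dense layers, and for circuits in which Clifford
gates far outnumber the others. For circuits with bounded-degree layers and
$O(1)$ two-qubit gates per non-Clifford gate, we obtain no improvement over
Refs.~\cite{YR,Nielsen,BR}. The constants grow quickly with $1/\eta$ and $c$,
and we claim no advantage at present experimental sizes or in the presence of
loss. The input is taken to be classical or already in the logical layer.
Encoding an unknown bare photon needs one highly reliable gate per qubit, as
in Ref.~\cite{YR}, and that cost is additional. Finally, we have not shown
that the exponent $3/2$ is optimal. Whether every graph state can be made from
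$n^{1+o(1)}$ photons remains open.

\end{document}
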